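\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Open Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gn}{gn}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\ir}{ir}

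\begin{document}

\title{Sharp amenability criteria for unbounded generating number in graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a ring graded by a group $G$, and suppose that $R_1$ has unbounded generating number (UGN). Lorensen and \"Oinert proved that $R$ has UGN if its components are free of bounded rank and its support is an amenable subset of $G$. We remove the bound on the ranks and weaken the amenability hypothesis. For bounded ranks, we determine exactly which supports force $R$ to have UGN. In an amenable group every support does so, which answers a question of those authors; we show that this fails for ranks of polynomial growth.

We also give an exact criterion for components that are merely finitely generated. It implies that $G$ is supramenable if and only if UGN always passes from $R_1$ to $R$ for boundedly projective gradings. In the course of the proof we show that every ring with UGN has a Sylvester rank function, answering a question of Hung and Li.
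\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how much amenability a grading needs in order to transmit unbounded generating number. A ring $R$ has \emph{unbounded generating number} (\emph{UGN}), or satisfies the \emph{rank condition}, if no module $R^{n+1}$ is a quotient of $R^n$. Otherwise $R$ has \emph{bounded generating number} (\emph{BGN}), and the least $n\geq 1$ for which such an epimorphism exists is denoted $\gn(R)$.

Let $R=\bigoplus_{g\in G}R_g$ be graded by a group $G$. If $R$ has UGN, then so does its base ring $R_1$. We say that \emph{UGN lifts to $R$} if the converse implication holds for $R$. Kropholler asked for conditions that guarantee this (see \cite[Question 1.1]{LO}). Following Lorensen and \"Oinert \cite{LO}, we call the grading \emph{boundedly free} if the $R_1$-modules $R_g$ are free of bounded rank, and \emph{boundedly projective} if they are all direct summands of one module $(R_1)^r$. The \emph{support} of $R$ is the set of all $g$ with $R_g\neq 0$.

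The main result of \cite{LO}, its Theorem A, says that UGN lifts to a boundedly freely graded ring whose support is an amenable subset of $G$. This covers all boundedly free gradings if $G$ is \emph{supramenable}, meaning that every nonempty subset of $G$ is amenable \cite{Ros}. Two problems were left open there.
\begin{enumerate}[(1)]
\item Does UGN lift for all boundedly free gradings by an amenable group \cite[Open Question 1.3]{LO}?
\item Does UGN lift for all boundedly projective gradings by a supramenable group \cite[\S1]{LO}?
\end{enumerate}
The same authors later proved lifting theorems for rings associated to graphs \cite{LO2} and for filtered rings \cite{LO3}, but we know of no work that settles either problem. We answer both affirmatively by establishing necessary and sufficient conditions. These are expressed in terms of weights.

\begin{definition}\label{def}
A \emph{weight} on $G$ is a function $w:G\to[0,\infty)$. We write $w(F):=\sum_{x\in F}w(x)$. Given a finite set $K\subseteq G$, we call $w$ \emph{$K$-doubling} if
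\[w(KF)\geq 2w(F)\quad\text{for every finite }F\subseteq G.\]
A weight is \emph{amenable with respect to a subgroup $H$} if it is not $K$-doubling for any finite $K\subseteq H$. We apply the same terms to a set $X$ through its indicator function $\one_X$, and we omit $H$ when $H=G$.
\end{definition}

For sets and $H=G$, this agrees with the notion used in \cite{LO}, by \cite[Theorem 2.21]{LO}. The condition becomes weaker as $H$ shrinks. Our first theorem shows that only one particular subgroup needs to be tested, and it places no bound on the ranks.

\begin{thmA}
Let $R$ be a $G$-graded ring and $d:G\to\N$ a function, with $d(1)=1$, such that $R_g\cong (R_1)^{d(g)}$ as right $R_1$-modules for all $g\in G$. Let $H(d)$ be the subgroup consisting of all $h\in G$ for which there is a constant $C>0$ with
\[C^{-1}d(x)\leq d(xh)\leq C\,d(x)\quad\text{for all }x\in G.\]
If $d$ is amenable with respect to $H(d)$, then $R$ has UGN if and only if $R_1$ has UGN.
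\end{thmA}

When $d$ is bounded, $H(d)$ is the right stabilizer of the support, and the hypothesis is the best possible one for every individual support.

\begin{thmB}
Let $X$ be a subset of $G$ containing $1$, and put $H:=\{h\in G:Xh=X\}$. The following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item $X$ is amenable with respect to $H$.
\item UGN lifts to every ring with a boundedly free $G$-grading whose support is $X$.
\item UGN lifts to every $G$-graded ring $R$ with support $X$ such that $R_g\cong R_1$ for all $g\in X$.
\end{enumerate}
\end{thmB}

Condition (i) holds if $X$ is amenable, so Theorem B contains \cite[Theorem A]{LO}. It also holds whenever $X$ contains no nonamenable subgroup. This settles problem (1).

\begin{corB}
A group $G$ is amenable if and only if UGN lifts to every ring with a boundedly free $G$-grading.
\end{corB}

Next we dispense with freeness. Here there is an exact criterion for every prescribed bound on the numbers of generators.

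\begin{thmC}
For a group $G$ and a function $f:G\to\N$, the following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item UGN lifts to every $G$-graded ring $R$ in which each right $R_1$-module $R_g$ can be generated by $f(g)$ elements.
\item UGN lifts to every $G$-graded ring $R$ in which each $R_g$ is a direct summand of $(R_1)^{f(g)}$.
\item Every nonzero weight $w$ on $G$ that satisfies
\begin{equation}\label{ratio}
w(gx)\leq f(g)\,w(x)\quad\text{for all }g,x\in G\text{ with }w(x)>0
\end{equation}
is amenable.
\end{enumerate}
\end{thmC}

Call $f$ \emph{subexponential} if $\limsup_n(\max_{K^n}f)^{1/n}\leq 1$ for every finite nonempty $K\subseteq G$. Call a grading \emph{subexponentially generated} if each $R_g$ is generated by $f(g)$ elements for some subexponential $f$. The following corollary settles problem (2).

\begin{corC}
For a group $G$, the following statements are equivalent.
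\begin{enumerate}[\rm(i)]
\item $G$ is supramenable.
\item UGN lifts to every ring with a boundedly projective $G$-grading.
\item UGN lifts to every ring with a subexponentially generated $G$-grading.
\end{enumerate}
\end{corC}

The growth rate in (iii) is optimal unless $G$ is locally finite (Corollary~\ref{locfin}).

To prove Theorem C, we need to measure modules over an arbitrary UGN-ring. Hung and Li \cite[Question 3.4]{HL} asked whether every such ring has a Sylvester rank function. Our next result says that it does.

\begin{thmD}
A ring $A$ has UGN if and only if one can assign to each finitely generated $A$-module $M$ a number $\dim M\in[0,\infty)$ in such a way that $\dim A=1$, $\dim(M\oplus M')=\dim M+\dim M'$, and
\[\dim M_3\leq\dim M_2\leq\dim M_1+\dim M_3\]
for every exact sequence $M_1\to M_2\to M_3\to0$ of finitely generated modules.
\end{thmD}

In view of Corollary C, one might hope that subexponential ranks would also be harmless in Corollary B. The unbounded example in \cite[Theorem 4.1]{LO} does not rule this out, since its ranks grow exponentially. Our last theorem does.

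\begin{thmE}
There are a finitely generated solvable group $G$ and a $G$-graded ring $R$ such that $R_1$ has UGN, $\gn(R)=1$, and $R_g\cong(R_1)^{d(g)}$ with $1\leq d(g)=O(|g|^6)$, where $|g|$ denotes word length.
\end{thmE}

Section 2 contains preliminary material and the proof of Theorem D. The lifting theorems are proved in Section 3, and the rings that show their sharpness are built in Section 4. Two devices come from \cite{LO}. One is the compression of a matrix equation to finitely many degrees. The other, which goes back to Elek \cite{Elek}, is the passage from a paradoxical decomposition to a translation ring with BGN.

\section{Notation and preliminary results}

\subsection{Notation and terminology}

We write $\N=\{0,1,2,\dots\}$. Rings and ring homomorphisms are unital, and modules are right modules unless we say otherwise. We use the following elementary facts from \cite[\S2.2]{LO}.
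\begin{itemize}
\item If there is a ring homomorphism $R\to S$ and $S$ has UGN, then $R$ has UGN.
\item $R$ has BGN if and only if $PQ=I_m$ for some $m\times n$ matrix $P$ and $n\times m$ matrix $Q$ over $R$ with $m>n$. In that case one can arrange that $m=2n$. In particular, $\gn(R)=1$ if there are elements $p_i,q_j\in R$ with $p_iq_j=\delta_{ij}$ for $i,j\in\{1,2\}$.
\item $R$ has UGN if and only if $R^{\rm op}$ does.
\end{itemize}
By the last fact, all our results have left-module versions, obtained by grading $R^{\rm op}$ with $g\mapsto R_{g^{-1}}$. Corollaries B and C read the same on either side.

Suppose that $R$ is $G$-graded and has BGN. Choose $P$ and $Q$ as above with $m=2n$, and choose a finite set $K$ such that all homogeneous terms of the entries of $P$ have their degrees in $K^{-1}$. For a finite set $F\subseteq G$, put $R_F:=\bigoplus_{x\in F}R_x$, and let $\pi_F$ denote projection onto these degrees. Define $R_1$-module homomorphisms
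\[\mathcal P:R_{KF}^n\to R_F^{2n},\ r\mapsto\pi_F(Pr),\qquad
\mathcal Q:R_F^{2n}\to R_{KF}^n,\ r\mapsto\pi_{KF}(Qr).\]
Since $\pi_F(Pr)$ depends only on $\pi_{KF}(r)$, we have
\begin{equation}\label{PQ}
\mathcal P\mathcal Q=\mathrm{id}.
\end{equation}

\subsection{Doubling weights}

If $w(KF)\geq\lambda w(F)$ for all finite $F$, then $w(K^jF)\geq\lambda^jw(F)$. Hence any constant $\lambda>1$ can replace $2$ in the definition of amenability. We shall need the following standard form of Hall's theorem.

\begin{lemma}\label{hall}
Let $w$ be $K$-doubling. Then there are numbers $\phi(y,x)\geq0$, vanishing unless $y\in Kx$, such that
\[\sum_y\phi(y,x)=2w(x)\quad\text{and}\quad\sum_x\phi(y,x)\leq w(y).\]
If $w$ is integer-valued, then the set $\{(x,i):1\leq i\leq w(x)\}$ has two injections into itself with disjoint images, each of which multiplies first coordinates on the left by elements of $K$.
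\end{lemma}

\begin{proof}
For $x$ ranging over a finite set, the existence of $\phi$ is the supply--demand form of the max-flow min-cut theorem, and integral data yield an integral $\phi$. Each value of $\phi$ is bounded and each constraint involves finitely many values, so compactness gives the general case. An integral $\phi$ prescribes how many of the $2w(x)$ images of the points above $x$ are to be placed above $y$.
\end{proof}

Conversely, a set that admits two such injections is clearly $K$-doubling.

\begin{lemma}\label{levels}
Suppose that $w$ is a nonamenable weight satisfying \eqref{ratio} for a subexponential $f$. Then $Y:=\{x:w(x)>0\}$ is not amenable.
\end{lemma}

\begin{proof}
Let $w$ be $K$-doubling, where $1\in K=K^{-1}$. Choose $n$ so that $\Lambda:=\max(2,\max_{K^n}f)$ satisfies $2^n\geq6\Lambda^2$. Split a finite set $F\subseteq Y$ into the sets
\[F_j:=\{x\in F:\Lambda^j\leq w(x)<\Lambda^{j+1}\},\qquad j\in\Z.\]
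On $K^nF_j\cap Y$, the values of $w$ lie in $[\Lambda^{j-1},\Lambda^{j+2})$. Hence
\[\Lambda^{j+2}\,|K^nF_j\cap Y|\geq w(K^nF_j)\geq2^n\Lambda^j|F_j|.\]
No point belongs to more than three of the sets $K^nF_j\cap Y$. Summing over $j$ therefore gives $|K^nF\cap Y|\geq2|F|$.
\end{proof}

\subsection{Rank functions and Theorem D}

We use an extension theorem for states \cite[Corollary 2.7]{BR}, in the form recorded in \cite[Theorem 2.5]{HL}. Let $\mathcal W$ be a partially ordered abelian monoid in which $0$ is the least element and every element lies below a multiple of $u$. Then every additive, order-preserving real function on a submonoid containing $u$ that sends $u$ to $1$ extends to such a function on $\mathcal W$.

\begin{proof}[Proof of Theorem D]
If $\dim$ exists, then an epimorphism $A^n\to A^m$ forces $m\leq n$.

Conversely, assume that $A$ has UGN. All modules in this proof are finitely generated. Let $\gen(M)$ be the least number of generators of $M$. By subadditivity, the limit
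\[\gamma(M):=\lim_{k\to\infty}\gen(M^k)/k\]
exists. We have $\gamma(M^k)=k\gamma(M)$, and $\gamma$ does not increase on passing to a quotient. Moreover, UGN gives $\gamma(A^n)=n$.

We claim that, for every exact sequence $M_1\xrightarrow{\iota}M_2\xrightarrow{\pi}M_3\to0$,
\begin{equation}\label{gamma}
\gamma(M_2)\leq\gamma(M_1\oplus M_3).
\end{equation}
Let $(f_1,f_3):A^n\to M_1\oplus M_3$ be an epimorphism, and choose $\beta:A^n\to M_2$ with $\pi\beta=f_3$. Consider the homomorphism
\[(A^n)^{k+1}\to M_2^k,\qquad(z_0,\dots,z_k)\mapsto\big(\iota f_1(z_i)+\beta(z_{i-1})\big)_{i=1}^k.\]
To see that it is onto, let $m_1,\dots,m_k\in M_2$ and put $m_{k+1}:=0$. Choose $z_0$ with $f_3(z_0)=\pi(m_1)$. Once $z_{i-1}$ has been chosen with $f_3(z_{i-1})=\pi(m_i)$, the element $m_i-\beta(z_{i-1})$ lies in the image of $\iota$. Because $(f_1,f_3)$ is onto, we can then choose $z_i$ with
\[\iota f_1(z_i)=m_i-\beta(z_{i-1})\quad\text{and}\quad f_3(z_i)=\pi(m_{i+1}).\]
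Thus $\gen(M_2^k)\leq n(k+1)$ for all $k$, and so $\gamma(M_2)\leq\gen(M_1\oplus M_3)$. Applying this to the direct powers of the sequence proves \eqref{gamma}.

Write $M\preceq M'$ if $\gamma(M\oplus Z)\leq\gamma(M'\oplus Z)$ for every $Z$. This preorder is compatible with direct sums, and every $M$ satisfies $0\preceq M\preceq A^n$ for some $n$. For an exact sequence as above, we have
\[M_3\preceq M_2\preceq M_1\oplus M_3,\]
the second relation being \eqref{gamma} for $M_1\to M_2\oplus Z\to M_3\oplus Z\to0$. Finally, $A^m\preceq A^n$ implies $m\leq n$. Identify $M$ and $M'$ whenever $M\preceq M'\preceq M$. On the resulting ordered monoid, the function $A^n\mapsto n$ extends to an additive, order-preserving function $\dim$.
\end{proof}

The restriction of $\dim$ to finitely presented modules is, by definition, a Sylvester module rank function.

For submodules $I\subseteq J$ of a finitely generated module $M$, put
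\[[J:I]:=\dim(M/I)-\dim(M/J)\geq0.\]
This quantity, which depends on $M$, is additive over direct sums. The next lemma is a module form of the Frobenius rank inequality; compare Li's bivariant rank functions \cite{Li}.

\begin{lemma}\label{frob}
Let $T:M\to M'$ be a homomorphism of finitely generated modules, and let $I\subseteq J\subseteq M$ and $I'\subseteq J'\subseteq M'$ be submodules. If $T(I)\subseteq I'$ and $J'\subseteq I'+T(J)$, then $[J':I']\leq[J:I]$.
\end{lemma}

\begin{proof}
After passing to quotients, we may assume that $I=0$ and $I'=0$. The map $m\mapsto(Tm,-m+J)$ gives an exact sequence
\[M\to M'\oplus M/J\to M'/T(J)\to0.\]
Hence $\dim M'+\dim(M/J)\leq\dim M+\dim(M'/T(J))\leq\dim M+\dim(M'/J')$.
\end{proof}

\section{Graded rings with UGN}

Throughout this section, $A$ denotes the base ring $R_1$.

\subsection{Theorem A and its consequences}

The proof of Theorem A has two parts. First we show that degrees outside $H(d)$ act nilpotently modulo a small ideal. Then we discard those degrees from \eqref{PQ}.

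\begin{lemma}\label{reduce}
Let $R$ and $d$ be as in Theorem A, and assume that $A$ has UGN. Then $R$ has a graded quotient $\bar R$ such that $\bar R_1$ has UGN, $\bar R_g\cong(\bar R_1)^{d(g)}$ for all $g$, and
\[\bar R_g\bar R_{g^{-1}}\bar R_g=0\quad\text{for all }g\notin H(d).\]
\end{lemma}

\begin{proof}
For a matrix $U$ over $A$, let $\ir(U)$ be its inner rank, that is, the least $k$ such that $U$ factors through $A^k$. Put
\[\ir^*(U):=\inf_k\ir(U^{\oplus k})/k=\lim_k\ir(U^{\oplus k})/k.\]
The function $\ir^*$ is subadditive, and it does not increase when $U$ is multiplied by a matrix on either side. Hence $\mathfrak n:=\{a\in A:\ir^*(a)=0\}$ is an ideal, and $\ir^*(U)=0$ if and only if all entries of $U$ lie in $\mathfrak n$. Since $A$ has UGN, $\ir^*(I_m)=m$. So $I_m$ cannot be congruent modulo $\mathfrak n$ to a matrix of inner rank less than $m$. In other words, $A/\mathfrak n$ has UGN.

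Left multiplication on $R_x\neq0$ defines a ring homomorphism $\sigma_x:A\to M_{d(x)}(A)$. Applying $\sigma_x$ to factorizations shows that $\ir^*(\sigma_x(a))\leq d(x)\ir^*(a)$. Thus $\mathfrak nR_x\subseteq R_x\mathfrak n$, so that $R\mathfrak n$ is a graded two-sided ideal. Put $\bar R:=R/R\mathfrak n$. Then $\bar R_g\cong(A/\mathfrak n)^{d(g)}$.

Now let $u\in R_g$ and $v\in R_{g^{-1}}$, and let $d(x)>0$. Choose bases $(b_i)$ of $R_x$, $(c_j)$ of $R_{xg}$ and $(e_l)$ of $R_{g^{-1}}$. There are elements $p_{ji}$, $q_{jl,i}$, $t_{i',jl}$ of $A$ such that
\[b_iu=\sum_jc_jp_{ji},\qquad p_{ji}v=\sum_le_lq_{jl,i},\qquad c_je_l=\sum_{i'}b_{i'}t_{i',jl}.\]
Expanding $b_iuv$ gives $uvI_{d(x)}=(t_{i',jl})(q_{jl,i})$. Therefore
\[\ir^*(uv)\leq d(g^{-1})\,\frac{d(xg)}{d(x)}.\]
It follows that $R_gR_{g^{-1}}\subseteq\mathfrak n$ unless there is a constant $C$ with $d(x)\leq Cd(xg)$ for all $x$. If $g\notin H(d)$, then this last condition fails for $g$ or for $g^{-1}$. Hence $\bar R_g\bar R_{g^{-1}}=0$ or $\bar R_{g^{-1}}\bar R_g=0$.
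\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $A$ has UGN and $R$ has BGN, and put $H:=H(d)$. Quotients of $R$ also have BGN, so by Lemma~\ref{reduce} we may assume that $R_gR_{g^{-1}}R_g=0$ for $g\notin H$.

Take $P$, $Q$ and $K$ as in \S2.1, and let $F\subseteq G$ be finite. Write $P=P'+P''$, where $P'$ collects the terms with degree in $H$. Let $\mathcal P=\mathcal P'+\mathcal P''$ be the corresponding decomposition.

We claim that $\mathcal P''\mathcal Q$ is nilpotent. Each entry of $(\mathcal P''\mathcal Q)^k(r)$ is a sum of terms obtained from a homogeneous element by $2k$ successive left multiplications by homogeneous elements. In such a term, the degree passes through a sequence
\[x_0,u_1,x_1,\dots,u_k,x_k,\quad\text{with }x_i\in F,\ u_i\in KF,\ x_iu_i^{-1}\notin H.\]
If $k>|F|\,|KF|$, then $(u_i,x_i)=(u_j,x_j)$ for some $i<j$. Put $g:=x_iu_i^{-1}$. The multipliers along $u_i,x_i,\dots,u_j,x_j$ have their product in $R_gR_{g^{-1}}R_g=0$. This proves the claim.

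By \eqref{PQ}, the map $\mathcal P'\mathcal Q=\mathrm{id}-\mathcal P''\mathcal Q$ is therefore invertible, and $\mathcal P'$ is onto. But $\mathcal P'$ annihilates all components whose degrees lie outside $(K\cap H)F$. We thus obtain an epimorphism
\[A^{n\,d((K\cap H)F)}\longrightarrow A^{2n\,d(F)}.\]
Since $A$ has UGN, $d$ is $(K\cap H)$-doubling, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem B, {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}]
The rank function of a ring as in (ii) satisfies $\one_X\leq d\leq r\one_X$ for some $r$. Hence $H(d)=H$. If $d$ were $K$-doubling with $K\subseteq H$, then $X$ would be $K^j$-doubling as soon as $2^j\geq2r$. So Theorem A applies. The second implication is trivial.
\end{proof}

The remaining implication is proved in \S4.2.

\begin{proof}[Proof of Corollary B]
Let $G$ be amenable, and let $X$ and $H$ be as in Theorem B. Then $H\subseteq X$, and $H$ is an amenable group. For any finite $K\subseteq H$, F\o lner's condition provides a finite $F\subseteq H$ with
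\[|KF\cap X|=|KF|<2|F|=2|F\cap X|.\]
Thus Theorem B(i) holds. The converse is contained in \cite[Theorem B]{LO}, and it also follows from Theorem B with $X=G$.
\end{proof}

\subsection{Theorem C and its corollaries}

The weight $x\mapsto\dim R_x$ need not satisfy \eqref{ratio}. We shall obtain one that does from subquotients of $R$.

\begin{proof}[Proof of Theorem C]
The implication (i)$\Rightarrow$(ii) is trivial.

(iii)$\Rightarrow$(i). Let $R$ be as in (i), and suppose that $A$ has UGN while $R$ has BGN. Take $\dim$ from Theorem D, and take $P,Q,K$ as in \S2.1. By a \emph{pair} we mean two graded $(R,A)$-subbimodules $I\subseteq J$ of $R$. Its weight is
\[w_{J,I}(x):=[J_x:I_x],\]
computed inside $R_x$. These weights have two properties.

\smallskip
(a) \emph{Every $w_{J,I}$ is $K$-doubling.} Indeed, $\mathcal P$ maps $I_{KF}^n$ into $I_F^{2n}$, and \eqref{PQ} gives $J_F^{2n}\subseteq\mathcal P(J_{KF}^n)$. By Lemma~\ref{frob}, $2n\,w_{J,I}(F)\leq n\,w_{J,I}(KF)$.

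\smallskip
(b) \emph{If $J=I+RJ_x$, then $w_{J,I}(gx)\leq f(g)w_{J,I}(x)$ for all $g$.} To see this, let $e_1,\dots,e_{f(g)}$ generate $R_g$. Then $J_{gx}=I_{gx}+\sum_je_jJ_x$. Apply Lemma~\ref{frob} to the map $R_x^{f(g)}\to R_{gx}$ given by $(r_j)\mapsto\sum_je_jr_j$.

\smallskip
Fix a finite set $E\subseteq G$ containing $1$. There are pairs with $w_{J,I}(1)>0$, such as $0\subseteq R$. Among them, choose one for which the set
\[E_0:=\{x\in E:w_{J,I}(x)>0\}\]
is minimal. Let $x_0,x_1,\dots$ be a sequence in $E_0$ in which every element occurs infinitely often. Define a descending chain by
\[J^0:=J,\qquad J^{i+1}:=I+R\,(J^i)_{x_i},\]
and put $w_i:=w_{J^i,I}$. The difference $w_i-w_{i+1}$ is the weight of the pair $J^{i+1}\subseteq J^i$. It is at most $w_0$, and it vanishes at $x_i$ because $(J^{i+1})_{x_i}=(J^i)_{x_i}$. By the minimality of $E_0$, it must also vanish at $1$.

The weights $w_i$ therefore decrease to a weight $w_\infty$ with $w_\infty(1)=w_0(1)>0$. This weight is $K$-doubling by (a). By (b), we have $w_{i+1}(gx_i)\leq f(g)w_{i+1}(x_i)$. Hence $w_\infty(gx)\leq f(g)w_\infty(x)$ for all $g\in G$ and $x\in E_0$.

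Put $w^E:=w_\infty/w_\infty(1)$. Then $w^E$ is $K$-doubling, $w^E(1)=1$, and \eqref{ratio} holds for all $x\in E$. Taking $x=1$ shows that $w^E$ lies in the compact space $\prod_g[0,f(g)]$. All these conditions are closed. Consequently, any cluster point of the net $(w^E)$ violates (iii).

\smallskip
(ii)$\Rightarrow$(iii). Let $w\neq0$ be $K$-doubling and satisfy \eqref{ratio}. Fix a von Neumann factor of type $\mathrm{II}_1$. Its finitely generated projective modules are classified by their Murray--von Neumann dimension, which is additive and takes every value in $[0,\infty)$ (see \cite[Chapter 9]{Luck}). Let $V(t)$ be the module of dimension $t$. Thus $V(s)$ is a direct summand of $V(t)$ if and only if $s\leq t$. In particular, $\End V(t)$ has UGN for $t>0$.

Put $V_x:=V(w(x))$ and
\[R_g:=\prod_{x\in G}\Hom(V_x,V_{gx}).\]
Composition makes $R:=\bigoplus_gR_g$ a graded ring. Its base ring $\prod_x\End V_x$ has UGN. If $V_x\neq0$, then $V_{gx}$ is a direct summand of $V_x^{f(g)}$ by \eqref{ratio}. Hence $R_g$ is a direct summand of $(R_1)^{f(g)}$.

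With $\phi$ as in Lemma~\ref{hall}, we have $V_x^2\cong\bigoplus_yV(\phi(y,x))$, while $\bigoplus_xV(\phi(y,x))$ is a direct summand of $V_y$. We obtain a split embedding of $(\bigoplus_xV_x)^2$ in $\bigoplus_xV_x$ whose terms have degrees in $K$, with a retraction whose terms have degrees in $K^{-1}$. These maps are given by elements $q_j,p_i\in R$ with $p_iq_j=\delta_{ij}$. So $\gn(R)=1$, and (ii) fails.
\end{proof}

Corollary C is the case $X=G$ of the following statement about supports, together with the observation that a boundedly projective grading is subexponentially generated.

\begin{corollary}\label{supp}
For $X\subseteq G$, the following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item Every nonempty set $Y\subseteq G$ with $YY^{-1}\subseteq X$ is amenable.
\item UGN lifts to every ring with a subexponentially generated $G$-grading whose support is contained in $X$.
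\item UGN lifts to every $G$-graded ring $R$ with support contained in $X$ whose components are direct summands of $R_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that (ii) fails. By Theorem C, there is a nonzero nonamenable weight $w$ satisfying \eqref{ratio} for a subexponential $f$ that vanishes outside $X$. The set $Y$ on which $w$ is positive satisfies $YY^{-1}\subseteq X$, and it is nonamenable by Lemma~\ref{levels}. So (i) implies (ii). Clearly (ii) implies (iii). If (i) fails for $Y$, then Theorem C with $f=\one_X$ and $w=\one_Y$ shows that (iii) fails.
\end{proof}

The last corollary extends \cite[Corollary 4.5]{LO} from elementary amenable groups to all groups.

\begin{corollary}\label{locfin}
If $G$ is locally finite, then UGN lifts to every $G$-graded ring with finitely generated components. If $G$ has an infinite finitely generated subgroup $G_0$, then, for every $\lambda>1$, UGN fails to lift to some ring $R$ with support in $G_0$ in which each $R_g$ is a direct summand of $(R_1)^{\lceil\lambda^{|g|}\rceil}$.
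\end{corollary}

\begin{proof}
If $K$ generates a finite subgroup, then testing on its cosets shows that no nonzero weight is $K$-doubling. This gives the first assertion.

For the second, let $K=K^{-1}$ be the finite generating set of $G_0$ that defines word length. By K\"onig's lemma, there are $x_0,x_1,\ldots\in G_0$ with $|x_mx_n^{-1}|=|m-n|$. Put $w(x_n):=\lambda^n$, and put $w:=0$ elsewhere. Then $w(KF)\geq\lambda w(F)$ for all finite $F$. Moreover, \eqref{ratio} holds with $f(g)=\lceil\lambda^{|g|}\rceil$ on $G_0$ and $f=0$ elsewhere. Now apply Theorem C.
\end{proof}

\section{Examples of freely graded rings with generating number one}

The rings just constructed are not freely graded in general. In this section we give a construction that produces free components of prescribed rank, and we use it to complete the proof of Theorem B and to prove Theorem E.

\subsection{A construction with prescribed ranks}

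Fix $d:G\to\N$ with $d(1)=1$. A \emph{seed} is a pair $(Y,W)$ consisting of a nonempty set $Y\subseteq G$ and a function $W:G\to\N$ that is positive on $Y$. A nonempty set of seeds generates a forest, each of whose vertices $v$ carries a set $Y_v$ and a function $W_v:G\to\Z$, as follows. The roots are the seeds. Given a vertex $u$ and a point $x\in Y_u$ with $W_u(x)\neq0$, consider the function
\begin{equation}\label{child}
y\longmapsto W_u(x)\,d(yx^{-1})-W_u(y).
\end{equation}
Unless this function is identically zero, we give $u$ a child $v=(u,x)$, with $Y_v:=Y_u$ and with $W_v$ equal to \eqref{child}. Note that $W_v(x)=0$. For every vertex $v$, put $w_v:=W_v\one_{Y_v}$.

\begin{proposition}\label{build}
Assume that the following conditions hold.
\begin{enumerate}[\rm(i)]
\item If $v=(u,x)$, then $W_v(y)>0$ for all $y\neq x$.
\item There is a finite set $K$ such that every $w_v$ is $K$-doubling.
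\item Each function $W_v-w_v$ is a sum, possibly empty or infinite and with repetitions allowed, of functions $w_\rho$ with $\rho$ a root.
\end{enumerate}
Then there is a $G$-graded ring $R$ such that $R_g\cong(R_1)^{d(g)}$ for all $g$, $R_1$ has UGN, and $\gn(R)=1$.
\end{proposition}

\begin{proof}
Put $V_v(y):=\Q^{W_v(y)}$. Write $u\leq v$ if $u$ is $v$ or an ancestor of $v$. Define
\[R_g:=\prod_{u\leq v}\ \prod_{x\in Y_v}\Hom\big(V_u(x),V_v(gx)\big),\]
and denote the coordinates of $r\in R_g$ by $r_{v,u}(x)$. Split $R_g$ as $B_g\oplus N_g$, where $B_g$ consists of the factors with $gx\in Y_v$ and $N_g$ of the others. Put $B:=\bigoplus B_g$ and $N:=\bigoplus N_g$.

\emph{The multiplication.} For $r\in R_g$ and $b\in B_h$, set
\[(rb)_{v,u}(x):=\sum_{u\leq t\leq v}r_{v,t}(hx)\,b_{t,u}(x)\]
if $hx\in Y_v$, and set it equal to $0$ otherwise. This is matrix multiplication with finite sums. It makes $B$ a graded ring and $N$ a graded right $B$-module.

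For a root $\rho$, the coordinates $b_{\rho,\rho}(x)$ make $\bigoplus_{y\in Y_\rho}V_\rho(y)$ a graded left $B$-module. By (iii), each graded vector space $\bigoplus_{y\notin Y_v}V_v(y)$ can be identified with a direct sum of such modules. We fix these identifications. The coordinates of an element of $N$ are linear maps into these spaces, so $B$ acts on $N$ from the left by composition. This action commutes with the right action. Declaring $N^2=0$ therefore makes $R=B\oplus N$ a graded ring.

\emph{Generating numbers.} Since $N_1=0$, the base ring is $A=B_1$. For a root $\rho$ and $x\in Y_\rho$, the map $a\mapsto a_{\rho,\rho}(x)$ is a homomorphism from $A$ to a nonzero matrix algebra over $\Q$. Hence $A$ has UGN.

By (ii) and Lemma~\ref{hall}, the standard basis of each space $\bigoplus_{y\in Y_v}V_v(y)$ has two injections into itself with disjoint images and with displacements in $K$. Taken together for all $v$, these define elements $q_1,q_2\in B$ whose coordinates vanish for $u\neq v$. Their transposes $p_1,p_2\in B$ satisfy $p_iq_j=\delta_{ij}$. Thus $\gn(R)=1$.

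\emph{Freeness.} For $x\in Y_v$, the space of row vectors
\[E(v,x):=\prod_{u\leq v}\Hom(V_u(x),\Q)\]
is a right $A$-module under matrix multiplication. Cutting matrices into rows gives an isomorphism of $A$-modules
\[R_g\cong\prod_v\prod_{x\in Y_v}E(v,x)^{W_v(gx)}.\]
By (i), we can have $W_v(x)=0$ here only if $v=(u,x)$, and in that case $E(v,x)\cong E(u,x)$. Merge each such factor with the one indexed by $u$ and $x$. By \eqref{child}, the combined exponent is $d(g)W_u(x)$; this is also the exponent when the child is absent. Hence
\[R_g\cong\prod_u\ \prod_{x\in Y_u}E(u,x)^{d(g)W_u(x)}\cong(R_1)^{d(g)}.\qedhere\]
\end{proof}

\subsection{Components of rank one}

\begin{proof}[Proof of Theorem B, {\rm(iii)}$\Rightarrow${\rm(i)}]
Suppose that $X$ is $K$-doubling, where $1\in K\subseteq H$. Then every set $Xz\cap Hz'$ is $K$-doubling. In particular, so is every coset $Hz$, because $H\subseteq X$. Let $\mathcal Y$ be the family of nonempty sets $Y$, each contained in some coset $Hz$, such that both $Y$ and $Hz\setminus Y$ are $K^2$-doubling.

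We claim that every nonempty $K$-doubling set $Z\subseteq Hz$ is a disjoint union of two members of $\mathcal Y$. First observe the following. If a $K$-doubling set has an injection $\iota$ into a subset $Z'$ of itself, with $\iota(x)\in Kx$, then $Z'$ is $K^2$-doubling. This follows by composing $\iota$ with the injections of Lemma~\ref{hall}.

Now let $\alpha_1,\alpha_2:Z\to Z$ be the injections given by that lemma, and put $Z_1:=\alpha_1(Z)$ and $Z_2:=Z\setminus Z_1$. The map $\alpha_i$ injects $Z$ into $Z_i$. The map equal to $\alpha_{3-i}$ on $Z$ and to the identity elsewhere injects $Hz$ into $Hz\setminus Z_i$. By the observation, $Z_1,Z_2\in\mathcal Y$, as claimed.

Take $d:=\one_X$, and take as seeds the pairs $(Y,\one_{Xz})$ with $Y\in\mathcal Y$ and $Y\subseteq Hz$. For $x\in Y$ we have $Xx=Xz$, so the function \eqref{child} vanishes. The forest thus consists of roots only, and conditions (i) and (ii) of Proposition~\ref{build} hold.

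The set $Xz\setminus Y$ is the disjoint union of $Hz\setminus Y$ and the sets $Xz\cap Hz'$ with $Hz'\neq Hz$. The first of these is empty or belongs to $\mathcal Y$, and the claim applies to the others. So condition (iii) holds as well. The ring provided by Proposition~\ref{build} violates Theorem B(iii).
\end{proof}

\subsection{Ranks of polynomial growth}

Let $\Gamma$ be the metabelian group generated by the affine maps $s:z\mapsto z/2$ and $t:z\mapsto(z+1)/2$. These maps generate a free monoid $\Sigma$. Let $L:=(\Z/5)\wr\Gamma$. Its elements are pairs $x=(\varphi,\gamma)$, where $\gamma\in\Gamma$ and $\varphi:\Gamma\to\Z/5$ has finite support. The product is
\[(\varphi,\gamma)(\varphi',\gamma')=(\varphi+\gamma\varphi',\gamma\gamma'),\qquad(\gamma\varphi')(z):=\varphi'(\gamma^{-1}z).\]

Let $\nu(x)$ be the size of the support of $\varphi$. Let $\ell(x)$ be the least length of a word $z\in\Sigma$ such that $\varphi$ vanishes on $z\Sigma$. Put
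\[p(x):=(2\nu(x)+1)^3,\qquad\tau(x):=8^{-\ell(x)}p(x).\]

Right multiplication by $y$ alters $\varphi$ in $\nu(y)$ places. If $2^j>\nu(y)$, then one of the $2^j$ disjoint sets $zz'\Sigma$, with $z'$ of length $j$, avoids those places. Hence $8^{\ell(xy)-\ell(x)}\leq p(y)$. Since $\ell(1)=0$ and $\nu(y^{-1})=\nu(y)$, we deduce
\[8^{\ell(x)}\leq p(x)\quad\text{and}\quad8^{\ell(x)-\ell(xy)}\leq\min\{p(x),p(y)\}.\]
Also, $p(xy)\leq8\max\{p(x),p(y)\}$. It follows that
\begin{equation}\label{tau}
1\leq\tau\leq p,\qquad p(xy)\leq8p(x)p(y),\qquad\tau(xy)\leq8\tau(x)p(y).
\end{equation}

For $\sigma\in\{s,t\}$ and $c\in\Z/5$, put $\kappa_{\sigma,c}:=(c\delta_{\sigma^{-1}},\sigma^{-1})$, and let $K_0$ be the set of these ten elements. They generate a free monoid: the second coordinate of a product determines the letters $\sigma$, and the first coordinate then determines the values $c$.

A \emph{tree} is a subset of $L$ grown from one point by giving each point $y$ two children $\kappa y$ and $\kappa'y$, with distinct $\kappa,\kappa'\in K_0$. Each point $y$ of a tree has $2^j$ descendants $j$ generations below it. They lie in $K_0^jy$, and these sets of descendants are disjoint for distinct $y$.

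\begin{lemma}\label{trees}
There are a constant $c_0$ and trees $T_x$, rooted at $x$ for each $x\in L$, such that
\[\sum_{x\,:\,y\in T_x}\tau(x)\leq c_0\,\tau(y)\quad\text{for all }y\in L.\]
\end{lemma}

\begin{proof}
If $y$ has first coordinate $\varphi$, then the first coordinate of $\kappa_{\sigma,c}y$ agrees on $\Sigma$ with $z\mapsto\varphi(\sigma z)$. So, if $\ell(y)>0$, there is a letter $\sigma$ with $\ell(\kappa_{\sigma,c}y)=\ell(y)-1$ for all $c$. If $\ell(y)=0$, then $\ell(\kappa_{\sigma,c}y)=0$.

We grow $T_x$ as follows. For the first $\ell(x)$ generations, we use a letter $\sigma$ that lowers $\ell$, with $c\in\{0,1\}$. For the next generation, we use $\kappa_{s,3}$ and $\kappa_{s,4}$. From then on, we use $\kappa_{s,1}$ and $\kappa_{s,2}$.

Fix $y$. There are at most $4^j$ points $x$ such that $y$ has depth $j\leq\ell(x)$ in $T_x$. Each of them satisfies $\ell(x)=\ell(y)+j$ and $\nu(x)\leq\nu(y)+j$, so that $\tau(x)\leq(2j+1)^38^{-j}\tau(y)$. The total contribution of these points, over all $j$, is at most $c_1\tau(y)$, where $c_1:=\sum_{j\geq0}(2j+1)^32^{-j}$.

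Suppose instead that $y$ has depth greater than $\ell(x)$ in $T_x$, and let $y'$ be its ancestor at depth $\ell(x)$. Then $y=\kappa_{s,a_i}\cdots\kappa_{s,a_1}y'$, where $a_1\in\{3,4\}$ and $a_2,\dots,a_i\in\{1,2\}$. Because $\ell(y')=0$, the first coordinate of $y$ takes the values $a_i,\dots,a_1$ at $s^{-1},\dots,s^{-i}$. Thus $y$ determines $y'$, independently of $x$. Moreover, $\ell(y)=0$ and $\nu(y)=\nu(y')+i$. By the preceding paragraph, these points $x$ contribute at most $c_1\tau(y')\leq c_1\tau(y)$. We may therefore take $c_0:=2c_1$.
\end{proof}

\begin{proof}[Proof of Theorem E]
Let $G:=L\times L$, which is finitely generated and solvable. Put
\[D(a,b):=\lceil\tau(a)\rceil\,p(b)+p(a)\,\lceil\tau(b)\rceil.\]
Let $\mathcal Y$ consist of the sets $T\times\{b\}$ and $\{a\}\times T$, where $T$ is a tree, together with the sets obtained from these by deleting one point. This family is closed under right translation. Fix an integer $C\geq\max\{16,2c_0\}$. We first establish two facts.

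\smallskip
(a) \emph{$D(gh)\leq C\,D(g)D(h)$ whenever $g\in G$ and $h$ lies in one of the two direct factors.} This follows from \eqref{tau}, since $D(y,1)=D(1,y)\geq p(y)$.

\smallskip
(b) \emph{For $Y\in\mathcal Y$ and $x\in Y$, there is a family of members of $\mathcal Y$, with repetitions allowed and all disjoint from $Y$, whose indicator functions have a sum $S$ satisfying}
\[C^{-1}D(yx^{-1})\leq S(y)\leq C\,D(yx^{-1})\quad\text{for all }y\notin Y.\]

By translation and symmetry, we may assume that $x=1$ and $Y\subseteq L\times\{1\}$. For all $a,b\in L$, take $\lceil\tau(a)\rceil p(b)$ copies of $T_a\times\{b\}$ and $p(a)\lceil\tau(b)\rceil$ copies of $\{a\}\times T_b$. By Lemma~\ref{trees}, their indicator functions sum to a function between $D$ and $2c_0D$. Now discard the sets $T_a\times\{1\}$, and delete from each set $\{a\}\times T_b$ its point in $Y$, if it has one. Nothing changes outside $L\times\{1\}$. A point $(a,1)\notin Y$ is still covered at least $p(a)\geq D(a,1)/2$ times. This proves (b).

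\smallskip
Define $d(1):=1$ and $d(g):=4C^2D(g)$ for $g\neq1$. Since $\nu$ is at most a constant times word length, $d(g)=O(|g|^6)$. Take as seeds all pairs $(Y,W)$ such that $Y\in\mathcal Y$, $1\leq W\leq2C^2$ on $Y$, and $W=0$ outside $Y$. We verify the three conditions of Proposition~\ref{build}.

\emph{Condition} (i). We show by induction that, if $v=(u,x)$ and $c:=W_u(x)$, then
\begin{equation}\label{est}
\tfrac12c\,d(yx^{-1})\leq W_v(y)\leq c\,d(yx^{-1})\quad\text{for all }y\neq x.
\end{equation}
Since $W_u\geq0$, it suffices to prove that $W_u(y)\leq\frac12c\,d(yx^{-1})$. This is clear if $u$ is a root. Otherwise, write $u=(u',x')$ and $c':=W_{u'}(x')$. As $W_u(x')=0$, we have $x\neq x'$, and we may assume that $y\neq x'$. The element $xx'^{-1}$ lies in a direct factor. So (a) and the inductive hypothesis give
\[W_u(y)\leq c'd(yx'^{-1})\leq\frac{c'\,d(xx'^{-1})}{4C}\,d(yx^{-1})\leq\frac{c}{2C}\,d(yx^{-1}).\]

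\emph{Condition} (ii). For any $y,y'$ in the support of $w_v$, we have
\[w_v(y)\leq2C^2D(yy'^{-1})\,w_v(y').\]
This is obvious for a root, and it follows from \eqref{est} and (a) for the other vertices. The support of $w_v$ is a copy of a tree with at most two points removed. If $y'$ lies $j$ generations below $y$, then $D(yy'^{-1})\leq2(2j+1)^3$. Taking $K:=(K_0^j\times\{1\})\cup(\{1\}\times K_0^j)$, we obtain
\[w_v(KF)\geq\frac{2^j-2}{4C^2(2j+1)^3}\,w_v(F)\]
for all finite $F$. The fraction exceeds $2$ for large $j$, and it does not depend on $v$.

\emph{Condition} (iii). For a root, $W_v-w_v=0$. Let $v=(u,x)$ and $c:=W_u(x)$. Apply (b) to $Y_v$ and $x$, and repeat each set $2cC$ times. By \eqref{est}, the resulting sum $S'$ satisfies
\[S'\leq W_v\leq2C^2S'\quad\text{outside }Y_v.\]
At each point $y\notin Y_v$, we can therefore distribute $W_v(y)$ among the $S'(y)$ sets containing $y$ in integer shares between $1$ and $2C^2$. This expresses $W_v-w_v$ as a sum of functions $w_\rho$ with $\rho$ a root.

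The theorem now follows from Proposition~\ref{build}.
\end{proof}

\begin{remark}
The remark following \cite[Theorem 4.1]{LO} asks whether the freely $\Z$-graded example there can be chosen to have generating number one. It can. Put $d(n):=2^{|n|+2}$ for $n\neq0$, and use the single seed $(\Z,W)$ with $W(y):=2^{|y|}$. For distinct $x,x',y$, we have $4d(y-x')\leq d(y-x)d(x-x')$, so the same induction proves \eqref{est}. Moving two steps away from $x$, or away from $0$ in the case of the root, is injective and at least doubles the weight. Hence every $w_v$ is $\{\pm2\}$-doubling. Finally, $W_v=w_v$ for all $v$, so Proposition~\ref{build} applies.
\end{remark}

For amenable groups, Corollary B and Theorem E leave undecided the rates of growth that lie between bounded and polynomial.

\begin{question}
Is there an unbounded nondecreasing function $\psi:\N\to[1,\infty)$ such that UGN lifts for every free grading by a finitely generated amenable group whose ranks are $O(\psi(|g|))$?
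\end{question}

\end{document}
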